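\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title[Invariant tori from $e<\pi$]{Invariant tori for the Nos\'e thermostat from the inequality $e<\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler proved that a particle on a circle, moving in a $C^r$ potential with $r>4$ and coupled to a Nos\'e thermostat, has KAM tori once the temperature is high enough. His proof computes a fourth-order normal form. This note gives a proof without one: if the integrable limit were degenerate, then the area of an ellipse and the area under a Gaussian would give $\pi\le e$. The argument extends to thermostats of variable mass.
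\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A thermostat is meant to turn an average over the Gibbs measure of a Hamiltonian $H(q,p)$ into a time average along one orbit. Nos\'e's thermostat \cite{Nose}, often used in Hoover's reduced form \cite{Hoover}, represents the heat bath by a coordinate $s>0$ with momentum $p_s$ and mass $M$. For one degree of freedom, with Boltzmann's constant absorbed into the temperature $T$, the extended Hamiltonian is
\begin{equation}\label{eq:nose}
F=H(q,p/s)+N,\qquad N=\frac{p_s^2}{2M}+T\ln s .
\end{equation}
The method presumes ergodicity, and a set of invariant tori of positive measure is an obstruction to it. Legoll, Luskin and Moeckel found invariant tori for large $M$ \cite{LLM1,LLM2}. Butler found them for fixed $M$ and large $T$ \cite{B1}.

\subsection{The high-temperature limit}

The purpose of this note is to give a short proof of the main theorem of \cite{B1}, Theorem 1.1 there, in the following form.

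\begin{theorem}\label{thm:main}
Suppose that $M>0$, that $V:\R/2\pi\Z\to\R$ is of class $C^r$ with $r>4$, and that
\begin{equation}\label{eq:h}
H(q,p)=\tfrac12p^2+V(q).
\end{equation}
For every sufficiently large $T$, the KAM tori of the Hamiltonian $F$ in \eqref{eq:nose} fill a set of positive measure. Moreover, in the rescaled variables \eqref{eq:rescaling}, the part of any fixed compact set that they do not cover has measure tending to $0$ as $T\to\infty$.
\end{theorem}

As in \cite{B1}, a rescaling turns $F$ into a small perturbation of the planar central force problem with logarithmic potential, and the KAM theorem is applied at the end. The difficulty lies in between: one must show that this integrable limit is non-degenerate.

In \cite{B1} and its sequel \cite{B2} this is done by solving for a fourth-order normal form, together with its generating function, along the circular orbits. Boscaggin, Dambrosio and Feltrin \cite[Remark 4.3]{BDF} obtain non-degeneracy from the monotonicity of the apsidal angle, a theorem with a long proof due to Castelli \cite{Castelli}. One could also use just the circular and radial limits of that angle \cite[\S4]{Castelli}, the second of which is the limit of a singular integral with implicitly defined endpoints.

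The present proof uses neither a normal form nor the apsidal angle. By scaling, degeneracy would make the radial action an affine function of $e^E$, where $E$ is the energy. The harmonic approximation determines the slope, and dropping the centrifugal term gives an upper bound that this slope violates.

Several ingredients are borrowed. Playing nearly circular orbits against very eccentric ones is the strategy of Bertrand's theorem \cite{Bertrand}. The scaling of the actions in a logarithmic potential is known in galactic dynamics \cite[\S2.1]{Posti}. There, Williams, Evans and Bowden \cite{WEB} approximate the Hamiltonian by the logarithm of a linear function of the actions, fitted to the circular and the radial orbits. Our Gaussian integral is, up to a factor $2\pi$, the action of their radial orbits, and Lemma \ref{lem:area} says that their approximation is not exact.

\subsection{Thermostats of variable mass}

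The same lemma leads to the tori of \cite[Theorem 1.2]{B1}.

\begin{theorem}\label{thm:variable}
Let $H$ be as in Theorem \ref{thm:main}, and replace $N$ in \eqref{eq:nose} by
\begin{equation}\label{eq:variable}
N=\tfrac12\Omega_T(s)\,p_s^2+T\ln s .
\end{equation}
Suppose that, as $T\to\infty$, the functions $\Omega_T(\sigma/\sqrt T)$ converge in $C^r$ on compact subsets of $(0,\infty)$ to a positive function $\Omega(\sigma)$. Then, for every sufficiently large $T$, the KAM tori of $F$ fill a set of positive measure.
\end{theorem}

Theorem \ref{thm:main} is proved in Sections \ref{sec:rescaled} and \ref{sec:kam}. Section \ref{sec:variable} is needed only for Theorem \ref{thm:variable}.

\section{Terminology and Notation}\label{sec:notation}

Let $\T^2=\R^2/2\pi\Z^2$ and $t_+=\max(t,0)$. For non-integer $r$, $C^r$ is the usual H\"older class. We may lower $r$, so we assume $4<r<5$.

A \emph{KAM torus} is an invariant Lagrangian torus on which the flow is conjugate to a linear flow with Diophantine frequency. A function $K$ of the actions is \emph{non-degenerate} at a point if its Hessian $K''$ is invertible there. We use the KAM theorem in the following form.

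\begin{theorem}[KAM theorem \cite{Koudjinan}]\label{thm:kam}
Let $r>4$ and let $D\subset\R^2$ be an open disc. Let $K$ be $C^r$ and non-degenerate on a neighbourhood of $\overline D$. Then the measure of the set of points of $\T^2\times D$ that lie on no KAM torus of $K+P$ tends to $0$ as $\|P\|_{C^r(\T^2\times D)}\to0$.
\end{theorem}

In Theorem \ref{thm:main} the function $K$ is analytic, so \cite{Bounemoura} would serve equally well. The existence of tori, without the statements on measure, needs only \cite{Salamon}.

\section{The Rescaled Thermostat and its Actions}\label{sec:rescaled}

Put $\beta=1/T$. The canonical substitution
\begin{equation}\label{eq:rescaling}
s=\sigma/\sqrt T,\qquad p_s=\sqrt T\,\Sigma,
\end{equation}
with $(q,p)$ unchanged, gives $F=TF_\beta-\frac12T\ln T$, where
\begin{equation}\label{eq:f0}
F_\beta=F_0+\beta V(q),\qquad
F_0=\frac{\Sigma^2}{2M}+\frac{p^2}{2\sigma^2}+\ln\sigma .
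\end{equation}
Thus $F$ and $F_\beta$ have the same KAM tori.

The momentum $p$ is an integral of $F_0$. Fix $p>0$. The potential $p^2/(2\sigma^2)+\ln\sigma$ tends to $+\infty$ at both ends of $(0,\infty)$. Its only critical point is $\sigma=p$, where its value is $\frac12+\ln p$ and its second derivative is $2/p^2$. So for $E>\frac12+\ln p$ the level set $F_0=E$ is a regular closed curve in the $(\sigma,\Sigma)$ half-plane. Let $A(E,p)$ be the area it encloses. The derivative $A_E$ is the period of the motion on this curve, and is positive.

The classical construction of action-angle variables \cite[\S50]{Arnold} gives analytic canonical coordinates $(\theta,\eta,I,p)\in\T^2\times(0,\infty)^2$ on the region $p>0$ with the circular orbits $\{\sigma=p,\ \Sigma=0\}$ removed. In these coordinates $F_0=K(I,p)$, where $K$ is analytic and is determined by
\begin{equation}\label{eq:action}
2\pi I=A\bigl(K(I,p),p\bigr).
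\end{equation}

\section{KAM tori at high temperature}\label{sec:kam}

Write $a(E)=A(E,1)$ for the area of the region
\begin{equation}\label{eq:region}
\frac{\Sigma^2}{2M}+\frac1{2\sigma^2}+\ln\sigma\le E .
\end{equation}
It increases from $0$ to $\infty$ as $E$ runs over $(\frac12,\infty)$.

\begin{lemma}\label{lem:area}
There is no constant $c$ such that $a(E)=c\,(e^{E-1/2}-1)$ for all $E>\frac12$.
\end{lemma}

\begin{proof}
Suppose there is. As $E\downarrow\frac12$, $a(E)$ is asymptotic to the area $\pi\sqrt{2M}\,(E-\frac12)$ of the ellipse $\Sigma^2/(2M)+(\sigma-1)^2\le E-\frac12$. Hence $c=\pi\sqrt{2M}$.

Dropping the positive term $1/(2\sigma^2)$ shows that the region \eqref{eq:region} lies in $\{0<\sigma\le e^{E-\Sigma^2/(2M)}\}$. Therefore
\[
\pi\sqrt{2M}\,\bigl(e^{E-1/2}-1\bigr)\le\int_{\R}e^{E-\Sigma^2/(2M)}\,d\Sigma=\sqrt{2\pi M}\,e^E .
\]
Divide by $\sqrt{2M}\,e^E$ and let $E\to\infty$. This gives $\pi/\sqrt e\le\sqrt\pi$, that is, $\pi\le e$, which is false.
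\end{proof}

\begin{lemma}\label{lem:nondeg}
$K$ is non-degenerate on an open subset of $(0,\infty)^2$ of full measure.
\end{lemma}

\begin{proof}
Replacing $\sigma$ by $p\sigma$ in \eqref{eq:f0} shows that $A(E,p)=p\,a(E-\ln p)$. Let $h$ be the inverse function of $a/2\pi$. By \eqref{eq:action},
\begin{equation}\label{eq:k}
K(I,p)=\ln p+h(x),\qquad x=I/p .
\end{equation}
Consequently
\[
\det K''=\frac1{p^4}
\begin{vmatrix}
h''&-h'-xh''\\
-h'-xh''&-1+2xh'+x^2h''
\end{vmatrix}
=-\frac{h''+(h')^2}{p^4}=-\frac{(e^h)''}{p^4e^h}.
\]
If this vanished identically, then $e^E$ would be an affine function of $a(E)$. Since $a(E)\to0$ as $E\downarrow\frac12$, that is excluded by Lemma \ref{lem:area}. So the analytic function $\det K''$ is not identically zero, and its zero set is closed and of measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be a disc whose closure lies in the open set of Lemma \ref{lem:nondeg}. On $\T^2\times\overline D$ we have $F_\beta=K+\beta V(q)$, and $V(q)$ is a fixed $C^r$ function of the action-angle variables. By Theorem \ref{thm:kam}, the KAM tori of $F_\beta$ cover $\T^2\times D$ up to a set whose measure tends to $0$ with $\beta$. This proves the first assertion.

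The region $p<0$ is treated in the same way after the canonical change $(q,p)\mapsto(-q,-p)$. By Lemma \ref{lem:nondeg}, the open sets $\T^2\times D$ so obtained cover almost all of phase space. Finitely many of them therefore cover a given compact set up to arbitrarily small measure, and the second assertion follows.
\end{proof}

\begin{remark}
For a flat $n$-torus the limit Hamiltonian is $K(I,|p|)$, with the same $K$. Its Hessian determinant is $(K_p/|p|)^{n-1}\det K''$, evaluated at $(I,|p|)$. Here $K_p>0$, because it is the time average of $\dot q=p/\sigma^2$ in the one-dimensional problem. So Lemma \ref{lem:nondeg}, with the KAM theorem in $n+1$ degrees of freedom \cite{Koudjinan}, also yields the high-temperature tori found in \cite{B2} for constant mass and $r>2n+2$.
\end{remark}

\section{Nos\'e-like Thermostats}\label{sec:variable}

\subsection{The form of the thermostat}

For completeness we recall how \eqref{eq:variable} arises in \cite{B1}. Let $F=H(q,\rho)+\frac12B(s)p_s^2+C(s)$, where $\rho=p/u(s)$, $B>0$, and $u$ is an increasing diffeomorphism of $(0,\infty)$. The equilibrium equations $\dot s=\dot p_s=0$ read $p_s=0$ and $\rho H_\rho=uC'/u'$. The thermostat is called Nos\'e-like if the right side of the last equation is independent of $s$. Its value is then the temperature, so $C=T\ln u$ up to a constant. Taking $u$ as the new coordinate gives \eqref{eq:variable} with $\Omega_T=B\,(u')^2$.

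\subsection{The area function}

Assume the hypotheses of Theorem \ref{thm:variable} and put $m=\Omega^{-1/2}$. After \eqref{eq:rescaling} we again have $F=TF_\beta-\frac12T\ln T$. As $\beta\to0$, $F_\beta$ converges in $C^r$ on compact sets to
\[
F_0=\frac{\Sigma^2}{2m(\sigma)^2}+\frac{p^2}{2\sigma^2}+\ln\sigma .
\]
Define $A$ and $K$ for this $F_0$ as in Section \ref{sec:rescaled}. With $L_E(\sigma)=2(E-\ln\sigma)$ and $R=e^{E-1/2}$,
\begin{equation}\label{eq:area}
A(E,p)=2\int_0^\infty\bigl(L_E-p^2/\sigma^2\bigr)_+^{1/2}\,m\,d\sigma,\qquad 0<p<R .
\end{equation}

The action-angle variables are still of class $C^r$. To see this, make the canonical $C^r$ change $y=\int_1^\sigma m$, $Y=\Sigma/m(\sigma)$. The kinetic term becomes $Y^2/2$ and $\sigma(y)$ is $C^{r+1}$. So $F_0$ is $C^{r+1}$ in the new variables, and its flow is $C^r$. By the implicit function theorem, the inner turning point, the radial period $\tau$, and the increment $\Theta$ of $q$ over that period are $C^r$ functions of $(E,p)$. As $dA=\tau\,dE-\Theta\,dp$, both $A$ and $K$ are $C^{r+1}$. Finally, the point with coordinates $(\theta,\eta,I,p)$ is reached by starting at the inner turning point with $q=\eta-\theta\Theta/2\pi$ and flowing for time $\theta\tau/2\pi$. This is a $C^r$ map.

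\begin{lemma}\label{lem:twist}
$A_{pp}$ does not vanish identically.
\end{lemma}

\begin{proof}
Suppose it does. Since $A\to0$ as $p\uparrow R$, we have
\begin{equation}\label{eq:affine}
A(E,p)=b(E)\,(R-p)
\end{equation}
with $b$ continuous and positive. Fix $p$ and let $R\downarrow p$. Then $A$ is asymptotic to the area $\pi\sqrt2\,m(p)\,p\ln(R/p)$ of the ellipse
\[
\frac{\Sigma^2}{2m(p)^2}+\frac{(\sigma-p)^2}{p^2}\le\ln\frac Rp .
\]
Since $p\ln(R/p)\sim R-p$, it follows that $b(E)=\pi\sqrt2\,m(e^{E-1/2})$ for all $E$. It now suffices to show that $b$ is constant. For then $m$ is constant, and \eqref{eq:affine} at $p=1$ contradicts Lemma \ref{lem:area} with $M=m^2$.

Letting $p\downarrow0$ in \eqref{eq:area}, monotone convergence gives $b(E)R=2\int_0^{e^E}\sqrt{L_E}\,m\,d\sigma$. Subtracting \eqref{eq:area} from this, we get
\[
b(E)\,p=2\int_0^{e^E}\sqrt{L_E}\;\varphi\Bigl(\frac{p^2}{\sigma^2L_E}\Bigr)\,m\,d\sigma,
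\qquad \varphi(t)=1-(1-t)_+^{1/2}.
\]
The function $\varphi$ is non-decreasing, and $0\le\varphi(t)\le t$ for $t\ge0$. Fix $\delta\in(0,e^E)$ and let $J_E(p)$ be the contribution of $0<\sigma<\delta$ to the right side. The remaining contribution is $O(p^2)$, because $L_E^{-1/2}$ is integrable on $(\delta,e^E)$. So, whatever the choice of $\delta$,
\[
b(E)=\lim_{p\downarrow0}J_E(p)/p .
\]

Now take two energies $E,E'$ and any $\lambda>1$. Since $L_{E'}/L_E\to1$ as $\sigma\downarrow0$, we can choose $\delta<\min(e^E,e^{E'})$ so that $\lambda^{-2}\le L_{E'}/L_E\le\lambda^2$ on $(0,\delta)$. Then $J_{E'}(p)\le\lambda J_E(\lambda p)$, whence $b(E')\le\lambda^2b(E)$. Let $\lambda\downarrow1$ and exchange $E$ and $E'$ to conclude that $b$ is constant.
\end{proof}

\subsection{KAM tori at high temperature}

The last step uses Poincar\'e's device of replacing a Hamiltonian by a function of itself.

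\begin{proof}[Proof of Theorem \ref{thm:variable}]
Choose a point where $A_{pp}\ne0$ and put $v=(A_p/2\pi,1)$. Differentiating $K(A(E,p)/2\pi,p)=E$ once and twice in $p$ gives
\[
dK(v)=0,\qquad K''(v,v)=-K_IA_{pp}/2\pi\ne0,
\]
since $K_I=2\pi/\tau>0$. In the unimodular basis $(1,0),v$, the form $dK\otimes dK$ has matrix $\operatorname{diag}(K_I^2,0)$. As $(e^K)''=e^K(K''+dK\otimes dK)$, we obtain
\[
e^{-2K}\det(e^K)''-\det K''=K_I^2\,K''(v,v)\ne0 .
\]
So at least one of $K$ and $e^K$ is non-degenerate at this point, and hence on a neighbourhood of a small closed disc $\overline D$ about it.

Both $F_\beta\to K$ and $e^{F_\beta}\to e^K$ in $C^r(\T^2\times D)$. By Theorem \ref{thm:kam}, one of $F_\beta$ and $e^{F_\beta}$ has a set of KAM tori of positive measure for all small $\beta$. These two Hamiltonians have the same KAM tori: such a torus lies in one energy level, where the two vector fields differ by a positive constant factor.
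\end{proof}

\section{Conclusion}

The non-degeneracy behind the high-temperature tori of the Nos\'e thermostat follows from a scaling law, two elementary areas and the inequality $e<\pi$. The variable-mass case reduces to the same lemma. The argument is qualitative: it gives no value for the threshold temperature, and it does not decide whether $K$ is non-degenerate at a prescribed torus. For the latter question one still turns to \cite{B1} near the circular orbits, and to \cite{BDF,Castelli} in general.

\end{document}
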